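# Overlapping Tessellations and the Capacity of Lossless Distributed Computing

Claude

*Autonomous unpublished manuscript*

**Abstract.** In multi-user distributed computing, $K$ users request real linear combinations of $L$ subfunctions. Each of $N$ servers evaluates at most $\Gamma$ subfunctions and broadcasts $T$ symbols to at most $\Delta$ users. Khalesi and Elia characterized the number of servers needed under a disjoint support assumption. We remove that assumption. For $T=1$ and all $K,L,\Delta,\Gamma$ with $2\le\Delta\le K$ and $2\le\Gamma\le L$, almost every demand matrix needs exactly
$$\max\Big\{\min(K,L),\ \Big\lceil \tfrac{KL}{\Delta+\Gamma-1}\Big\rceil\Big\}$$
servers. The formula extends to every $T$ that divides the four parameters and is at most $\min(\Delta,\Gamma)/2$. A second scheme serves every demand matrix, for any $T$, and is within an additive constant of the optimum when the parameters grow proportionally. It determines the asymptotic lossless capacity for all computation and communication loads.

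## I. Introduction

Splitting a computation among servers saves local work at the price of communication. We determine this tradeoff when several users request different linear combinations of the same expensive subfunctions.

### A. Multi-User Linearly-Decomposable Distributed Computing

We use the model of [1]. User $k\in[K]$ wants $\sum_{\ell}f_{k,\ell}W_\ell$, where $W_\ell$ is the output of subfunction $\ell\in[L]$. A master node sees the demand matrix $\mathbf F=(f_{k,\ell})$ and assigns at most $\Gamma$ subfunctions and at most $\Delta$ users to each server. Each server broadcasts $T$ linear combinations of its outputs, and the users decode linearly. As in [1], put
$$\gamma=\Gamma/L,\qquad \delta=\Delta/K,\qquad \kappa=K/L,\qquad \zeta=\Delta/L=\kappa\delta .$$

### B. Connection to Sparse Matrix Factorization, and Related Works

A lossless scheme is a sparse factorization $\mathbf F=\mathbf{DE}$, in which each server contributes a matrix of rank at most $T$ supported on a $\Delta\times\Gamma$ *tile*. This viewpoint was developed over finite fields in [4]. For $T=1$, the least number of servers is the $(\Delta,\Gamma)$-rank of Richard, Obozinski and Vert [6].

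Building on fixed support factorization [5], Khalesi and Elia [1] studied schemes in which any two tiles are equal or disjoint. When $\Delta\mid K$, $\Gamma\mid L$ and $T\mid\min(\Delta,\Gamma)$, they showed that the best such scheme has rate $K/N=T\max(\gamma,\zeta)$. For general parameters they gave bounds within a constant factor, again under disjointness.

The closest work is that of Namboodiri, Peter, Malak and Elia [2], which extends the nullspace construction of their single-user paper [3]. Their cost is the total number of transmissions, which corresponds to $N$ at $T=1$. By row-reducing blocks of size $\Delta\times(\Delta+\Gamma-1)$, they achieve
$$N=\Delta\Big\lceil \frac K\Delta\Big\rceil\Big\lceil \frac{L}{\Delta+\Gamma-1}\Big\rceil \tag{1}$$
for every $\mathbf F$. A count of degrees of freedom shows that (1) is optimal over $\mathbb R$ when $\Delta\mid K$ and $(\Delta+\Gamma-1)\mid L$, and within a factor of $4$ otherwise. For fixed $\gamma,\delta,\kappa$, the rounding in (1) generally costs a constant fraction of the servers, however large the system is.

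### C. Summary of Contributions

Theorem 1 shows that the count of degrees of freedom is attained exactly, for almost every demand. For $T=1$ it needs no divisibility condition. Theorem 2 attains the count up to lower-order terms for all demands and arbitrary $T$, and yields the asymptotic capacity
$$C\sim T\min\{\gamma+\zeta,\ \max(1,\kappa)\}.$$
This is up to twice the rate of [1].

Our contribution is achievability. The converse is the count of [2], extended to $T>1$, and the row reduction of [2], [3] is the first case of Lemma 4. We also use a sign argument of Pólya [7], systematic sampling [8], and a variant of the wrap-around rule from scheduling [9].

### D. Paper Organization and Notations

Section II formulates the problem, Section III states the results, and Section IV discusses what remains open. The proofs are in the appendices. We write $[n]=\{1,\dots,n\}$, and $\mathbf X(U,B)$ for the submatrix with rows $U$ and columns $B$. "Almost every" refers to Lebesgue measure.

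## II. Problem Formulation

Let $\Delta\le K$ and $\Gamma\le L$. An $N$-server scheme for $\mathbf F\in\mathbb R^{K\times L}$ is an identity
$$\mathbf F=\mathbf{DE}=\sum_{n=1}^N\mathbf D_n\mathbf E_n,\qquad \mathbf D_n\in\mathbb R^{K\times T},\quad \mathbf E_n\in\mathbb R^{T\times L}, \tag{2}$$
where each $\mathbf D_n$ has at most $\Delta$ nonzero rows and each $\mathbf E_n$ has at most $\Gamma$ nonzero columns. The supports may overlap and may depend on $\mathbf F$.

Let $N(\mathbf F)$ be the least such $N$. Put $N_{\rm opt}=\max_{\mathbf F}N(\mathbf F)$, and let $C=K/N_{\rm opt}$ be the capacity. Transposition exchanges $(K,\Delta)$ with $(L,\Gamma)$. For $T\le\min(\Delta,\Gamma)$ define
$$N^\star=\max\Big\{\Big\lceil\frac{\min(K,L)}{T}\Big\rceil,\ \Big\lceil\frac{KL}{T(\Delta+\Gamma-T)}\Big\rceil\Big\}. \tag{3}$$

## III. Lossless Computing with Overlapping Tiles

**Theorem 1.** *Let $\Delta,\Gamma\ge2T$, and let $T$ divide $K,L,\Delta,\Gamma$. Then $N(\mathbf F)=N^\star$ for almost every $\mathbf F\in\mathbb R^{K\times L}$.*

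*Proof.* Appendices A and B give the scheme, and Appendix C gives the converse. ∎

For $T=1$ this covers all parameters except $\Delta=1$ and $\Gamma=1$. In those cases each tile lies in a single row or column, and the answers are $K\lceil L/\Gamma\rceil$ and $L\lceil K/\Delta\rceil$ respectively.

**Example 1.** Take $K=6$, $L=10$, $\Delta=3$, $\Gamma=5$ and $T=1$, the running example of [1]. Disjoint tiles need $12$ servers. Formula (1) also gives $12$, or $10$ after transposition. The optimum for almost every demand is $\lceil 60/7\rceil=9$. Our scheme first factors a $5\times9$ corner of $\mathbf F$ with nine $2\times4$ tiles. Adding the last row enlarges every tile to $3\times4$, and adding the last column enlarges six of them to $3\times5$.

The next theorem has no exceptional demands and no divisibility conditions. Put
$$\bar K=\lceil K/T\rceil,\quad \bar L=\lceil L/T\rceil,\quad \bar\Delta=\lfloor\Delta/T\rfloor,\quad \bar\Gamma=\lfloor\Gamma/T\rfloor .$$

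**Theorem 2.** *If $\Delta,\Gamma\ge5T$, then*
$$N^\star\le N_{\rm opt}\le\max\Big\{\min(\bar K,\bar L),\ \Big\lceil\frac{\bar K\bar L}{\bar\Delta+\bar\Gamma-8}\Big\rceil\Big\}.$$

*Proof.* See Appendix C for the lower bound and Appendix D for the upper bound. ∎

**Corollary 1.** *Fix $\gamma,\delta\in(0,1]$ and $\kappa>0$, and let $L/T\to\infty$. Then $N_{\rm opt}=N^\star+O(1)$, with a constant depending only on $\gamma,\delta,\kappa$, and*
$$\frac CT\longrightarrow\min\{\gamma+\zeta,\ \max(1,\kappa)\}.$$

*Proof.* Both bounds of Theorem 2 equal $\frac LT\max\{\min(1,\kappa),\frac{\kappa}{\gamma+\zeta}\}+O(1)$. ∎

**Corollary 2.** *Under the hypotheses of Theorem 1, suppose that*
$$NT\ge\min(K,L)\qquad\text{and}\qquad \gamma+\kappa\delta\ge\frac K{NT}+\frac TL. \tag{4}$$
*Then the infimum of $\|\mathbf{DE}-\mathbf F\|_F$ over admissible $N$-server factors is zero for every $\mathbf F$. If (4) fails, this infimum is positive for almost every $\mathbf F$.*

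*Proof.* Condition (4) says that $N\ge N^\star$. A set of full measure is dense, which gives the first claim. For $N<N^\star$, Appendix C places all products $\mathbf{DE}$ in a closed null set. ∎

The two operating points $(\gamma,\delta)=(\frac K{NT},\frac TK)$ and $(\frac TL,\frac L{NT})$ of [1] lie on the line in (4). The optimal tradeoff is therefore the straight segment between them.

**Remark 1.** The divisibility by $T$ in Theorem 1 cannot simply be dropped. Take $T=2$, $K=\Delta=5$, $\Gamma=22$ and $L=140$, so that $N^\star=14$. The columns of each $\mathbf D_n$ lie in a plane of $\mathbb R^5$, described by $6$ parameters. A column of $\mathbf F$ handled by $b$ servers adds at most $\min(5,2b)\le b+2$ parameters. The total is at most $6N+22N+2L$. This reaches $5L$ only if $N\ge15$.

## IV. Discussion and Conclusions

Disjoint tiles support the rate $T\max(\gamma,\zeta)$. Overlapping tiles replace the maximum by the sum, until the rank of the demand becomes the bottleneck. The Marchenko–Pastur distortion of [1, Theorem 2] is positive at every rate above $T\max(\gamma,\zeta)$, whereas Corollary 1 gives zero distortion at every rate below the capacity. Between these two rates, that curve is not optimal once tiles may overlap.

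One natural statement remains unproved: that $N_{\rm opt}=N^\star$ for $T=1$ and $\Delta,\Gamma\ge2$, so that Theorem 1 has no exceptional demands. For such demands we obtain arbitrarily small error with $N^\star$ servers, and zero error with the constant $8$ in place of $1$. We also do not determine the exact value for general $T$, and we give no bounds on the size of the coefficients.

## Appendix A. Concepts Used in the Design of the Schemes

In Appendices A and B we regard $\mathbf F,\mathbf D,\mathbf E$ as matrices of $T\times T$ blocks. The words *row*, *column* and *cell* refer to blocks, and $K,L,\Delta,\Gamma$ denote the original parameters divided by $T$. The reader may take $T=1$. With
$$S=\Delta+\Gamma-1,$$
the target (3) becomes $N^\star=\max\{\min(K,L),\lceil KL/S\rceil\}$.

**Definition 1.** A *factorization* is an identity $\mathbf F=\mathbf{DE}$ together with nonempty tiles $\mathcal R_n\times\mathcal C_n$, such that $\mathbf D_n$ vanishes outside the rows $\mathcal R_n$ and $\mathbf E_n$ vanishes outside the columns $\mathcal C_n$. Its *weight* is $\sum_n(|\mathcal R_n|+|\mathcal C_n|-1)$. It is *tight* if its weight is $KL$.

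**Lemma 1.** *Almost every $\mathbf F$ has the following properties.*

*(a) Every factorization has weight at least $KL$.*

*(b) In a tight factorization, suppose a set $B$ of servers is matched bijectively to a set $U$ of rows, each server $n$ to a row of $\mathcal R_n$. Then $\mathbf D(U,B)$ is invertible.*

*Proof.* There are finitely many families of tiles of weight $w\le KL$, so fix one. Write $\mathbf E_n=\mathbf G_n\mathbf E'_n$, where $\mathbf E_n'$ is supported on $\mathcal C_n$ and has $T$ scalar columns forming an identity matrix. Put $\mathbf D_n'=\mathbf D_n\mathbf G_n$. The pairs $(\mathbf D',\mathbf E')$ range over finitely many affine spaces of dimension $T^2w$. If $w<KL$, their products form a null set, which proves (a).

Let $w=KL$. If $\mathbf D(U,B)$ is singular, so is $\mathbf D'(U,B)$. The determinant of the latter is a nonzero polynomial on each affine space: set the matched blocks to $\mathbf I$ and all others to zero. Its zero set is null, and a polynomial map between spaces of equal dimension sends null sets to null sets. ∎

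One small case needs a nonlinear construction.

**Lemma 2.** *Almost every real $3\times3$ block matrix has a factorization with three $2\times2$ tiles.*

*Proof.* We may assume that $\mathbf F$ and its blocks $F_{ij}$ are invertible. Read block indices modulo $3$, and consider
$$F_{i,i-1}v_{i-1}+F_{i,i}v_i+F_{i,i+1}v_{i+1}=0,\qquad i\in\mathbb Z,\quad v_i\in\mathbb R^T. \tag{5}$$
The solutions form a space of dimension $2T$, on which the shift by three acts as an invertible map $M$.

*Invariant subspaces are nondegenerate.* In the coordinates $(v_0,v_1)$, the map $M$ is a product of three matrices $\left(\begin{smallmatrix}0&I\\A_i&B_i\end{smallmatrix}\right)$, whose lower blocks vary freely with $\mathbf F$. Products of two such matrices already fill a dense open set. The complex matrices having a $T$-dimensional invariant subspace that meets $\{v_0=0\}$ nontrivially form an algebraic set, because the Grassmannian is projective. This set is proper, as it omits matrices with distinct eigenvalues and a Vandermonde matrix of eigenvectors.

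By cyclic symmetry, for almost every $\mathbf F$, each evaluation $v\mapsto v_i$ is therefore bijective on each $T$-dimensional invariant subspace. We may assume this for all six orderings of the columns of $\mathbf F$.

*A real one exists.* By the real Schur form, $M$ has a real invariant subspace of dimension $T$ if $T$ is even or if $M$ has a real eigenvalue. Let $T$ be odd. Form $\mathbf F(z)$ by replacing $F_{13}$ with $z^{-1}F_{13}$ and $F_{31}$ with $zF_{31}$. A zero of $\det\mathbf F(z)$ gives a solution with $v_{i+3}=zv_i$, and so is an eigenvalue of $M$. Moreover,
$$\mathbf F(1)=\mathbf F,\qquad \lim_{z\to\infty}z^{-T}\det\mathbf F(z)=\det F_{12}\det F_{23}\det F_{31}.$$
Multiply the quantity $\det\mathbf F\,\det F_{12}\det F_{23}\det F_{31}$ over the six orderings of the columns. As in [7], the result is
$$-(\det\mathbf F)^6\prod_{i,j}(\det F_{ij})^2<0 .$$
So for some ordering, $\det \mathbf F(z)$ changes sign on $[1,\infty)$. Use that ordering.

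*The factorization.* A basis of the invariant subspace gives invertible matrices $V_i$ satisfying (5), with $V_{i+3}=V_i\Lambda$ for a fixed $\Lambda$. On rows and columns $\{i,i+1\}$ place
$$\begin{pmatrix}F_{i,i+1}V_{i+1}\\-F_{i+1,i}V_i\end{pmatrix}\begin{pmatrix}-V_i^{-1}&V_{i+1}^{-1}\end{pmatrix}.$$
This product depends only on $i$ modulo $3$. The three products give the off-diagonal blocks of $\mathbf F$ directly, and the diagonal blocks by (5). ∎

**Definition 2.** A matrix is *generic* if all its square block submatrices are invertible, and all its block submatrices and their transposes satisfy Lemma 1 and, when of size $3\times3$, Lemma 2.

Almost every matrix is generic. The next lemma grows tight factorizations, and its transpose adds rows.

**Lemma 3.** *Let $\mathbf F$ be generic, and suppose its first $L_1$ columns have a tight factorization. Each of the following extensions gives a tight factorization.*

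*(a) Hand out the cells of one further column so that each existing server receives at most one cell, lying in one of its own rows. Divide the other cells among new servers. Each existing recipient gains this column, and the tile of a new server is the set of cells it received. We say that the new servers are* born *in this column.*

*(b) Let $y_{nk}\ge0$ be integers, zero unless $k\in\mathcal R_n$, with $\sum_ny_{nk}=m$ for every row and $\sum_ky_{nk}\le m$ for every server. Then $m$ columns can be added without new servers, with server $n$ gaining $\sum_ky_{nk}$ columns.*

*(c) Suppose there are $N\ge K$ tiles of size at most $\Delta_1\times\Gamma_1$, and $N(\Delta_1+\Gamma_1-1)=KL_1$. Then the rows can be matched to distinct servers containing them. Also, any $m$ columns can be added without new servers, with each server gaining at most $\lceil Km/N\rceil$ columns.*

*Proof.* (a) Let $\mathbf f$ be the new column, $B$ the set of existing recipients, and $U$ the rows of their cells. By Lemma 1(b), the column
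$$\mathbf f-\mathbf D(:,B)\,\mathbf D(U,B)^{-1}\mathbf f(U)$$
is defined, and it vanishes on $U$. Cut it into pieces, one for each new server. The weight rises by $K$.

(b) König's theorem states that the edges of a bipartite multigraph of maximum degree $m$ split into $m$ matchings. Apply it with multiplicities $y_{nk}$. Each matching covers all rows, so (a) applies $m$ times.

(c) Restrict the factorization to a set $U$ of rows. By Lemma 1(a), at least
$$\frac{|U|L_1}{\Delta_1+\Gamma_1-1}=\frac{|U|N}{K}$$
tiles meet $U$. Hall's theorem gives the matching. Applied to $m$ copies of each row and $\lceil Km/N\rceil\le m$ copies of each server, it also gives the numbers needed in (b). ∎

By Lemma 1(a), any factorization with the tile count and sizes in (c) is automatically tight. In (a) and (b), each cell handed to a server raises that server's weight by one.

## Appendix B. The Exact Scheme (Achievability Proof of Theorem 1)

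All matrices in this appendix are generic.

### A. Matrices with One Side Equal to $S$

**Lemma 4.** *For $v\ge2$ and $L\ge v-1$, a $v\times L$ matrix has a factorization with $L$ tiles of size at most $2\times(v-1)$.*

*Proof.* If $L=v-1$, let $\mathbf E$ consist of the first $v-1$ rows. Then $\mathbf D$ is an identity matrix with one extra row, as required. By cutting off groups of $v-1$ columns, we may now assume $v\le L\le2v-3$.

If $L=v$, cut the rows into strips of height $h\in\{2,3\}$. The first $h$ columns of a strip have a factorization with $h$ tiles of size $2\times(h-1)$, trivially for $h=2$ and by Lemma 2 for $h=3$. Add the other $v-h$ columns by Lemma 3(c).

It remains to treat $L=v+r$ with $1\le r\le v-3$.

*First step: quotas.* Index the rows cyclically by $1,\dots,v$, with $0\equiv v$. Define $g_k\in[v]$ by $g_k\equiv2-kr\pmod v$.

- Call $k$ *single* if $g_{k-1}>r$. Then $g_k=g_{k-1}-r\le v-r$.
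- Call $k$ *double* otherwise. Then $g_k=g_{k-1}-r+v\ge v-r+1\ge4$.

Summing around the cycle shows that exactly $r$ indices are double. Since $g_0=2$, the index $0$ is single, and $g_{v-1}=r+2$.

For each $k$, use a server $e_k$ on rows $\{k,k+1\}$. If $k$ is double, use a second server $e_k'$ on the same rows. Give them the following quotas of cells.

| Server | Row $k$ | Row $k+1$ |
|---|---|---|
| $e_k$, $k$ single | $v-g_k$ | $g_k$ |
| $e_k$, $k$ double | $v-2$ | $2$ |
| $e'_k$, $k$ double | $v+2-g_k$ | $g_k-2$ |

There are $L$ servers. The quotas total $v$ for each server and $L$ for each row.

*Second step: the first two columns.* Use only $e_1,\dots,e_{v-1}$. Let the rows of $\mathbf E$ belonging to $e_1$ and $e_{v-1}$ be rows $1$ and $v$ of this $v\times2$ matrix. Let those of $e_2,\dots,e_{v-2}$ alternate between $[\mathbf I,\mathbf 0]$ and $[\mathbf 0,\mathbf I]$. For $2\le k\le v-1$, the rows belonging to $e_{k-1}$ and $e_k$ form an invertible matrix, so they generate row $k$.

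This factorization is tight. Charge both cells of row $1$ to $e_1$ and both cells of row $v$ to $e_{v-1}$. In every other row $k$, charge one cell to $e_{k-1}$ and one to $e_k$. Each server is charged exactly its weight.

*Third step: the remaining births.* The server $e_0$ and the servers $e_k'$ occupy $r+1<v$ distinct edges of the cycle. They can therefore be split into $p=\min(r,2)$ classes, each with disjoint row sets and with $e_0$ in the first class. For $r=1$ this holds because the only double index is $2$ and $v\ge4$. Let these classes be born in the next $p$ columns, and give every other cell of row $k$ in these columns to $e_k$.

No quota is exceeded. This is immediate for $e_k'$, and for $e_k$ in row $k+1$, using $g_{v-1}\ge2$. In row $k$, the server $e_k$ has received at most $p+1$ cells. It has received at most $p$ if $k-1$ is double. For $k=1$, note that $0$ is single and that $e_0$ takes a cell of row $1$. The quota of $e_k$ in row $k$ is

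- $v-2\ge p+1$, if $k$ is double;
- $v-g_{k-1}+r\ge r\ge p$, if $k$ is single and $k-1$ is double;
- $v-g_{k-1}+r\ge2r\ge p+1$, if $k$ and $k-1$ are both single.

*Fourth step: filling.* There remain $m=v+r-2-p\ge v-2$ columns. The unused quotas total $m$ in each row and at most $v-2$ for each server, so Lemma 3(b) applies. Each server ends with two rows and weight $v$, hence with $v-1$ columns. ∎

**Lemma 5.** *If $\Delta\ge2$ and $L\ge\Gamma\ge1$, an $S\times L$ matrix has a factorization with $L$ tiles of size at most $\Delta\times\Gamma$. If $\Gamma\ge2$ and $K\ge\Delta\geq 1$, a $K\times S$ matrix has one with $K$ such tiles.*

*Proof.* Apply Lemma 4 with $v=\Gamma+1$, and add $\Delta-2$ rows by the transpose of Lemma 3(c). The second statement is the transpose of the first. ∎

### B. The Case $\min(K,L)\le S$

By symmetry assume $K\le L$, so $K\le S$. Put $N=N^\star$ and $\Gamma_1=K+1-\Delta$. Then $1\le\Gamma_1\le K\le N\le L$.

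Lemma 5 factors the first $N$ columns with $N$ tiles of size at most $\Delta\times\Gamma_1$. Add the other columns by Lemma 3(c). Since $KL\le NS$, each server gains at most
$$\lceil K(L-N)/N\rceil\le S-K=\Gamma-\Gamma_1$$
columns. This proves achievability in this case.

### C. An Allocation Lemma

A *share* is a vector of nonnegative integers indexed by rows. Its *excess* is the sum of its entries minus the number of its nonzero entries. It is *admissible* if it has at most $\Delta$ nonzero entries and excess at most $\Gamma-1$.

**Lemma 6.** *Let $2\le r\le\Gamma-1$ and $(r-1)(\Delta-1)\ge\Gamma-1$. Consider at least $\Delta$ full rows, each demanding $r$ cells, and at most one partial row demanding fewer. Suppose the total demand is at most $JS$, where $J\le r-1$. Then the demand is a sum of $J$ admissible shares, at most one of which uses the partial row.*

*Proof.* Put $\nu=\lceil(\Gamma-1)/(r-1)\rceil\le\Delta-1$. Reserve $\Delta$ full rows, and list the other rows with the partial row first.

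While the list has excess at least $\Gamma-1$, form a share as follows. Take cells from the head of the list, row after row, until the excess is exactly $\Gamma-1$. This exhausts the first row and uses $h\in\{\nu,\nu+1\}$ rows. Then take one cell from each of the first $\Delta-h$ reserved rows. Each such share is admissible and has exactly $S$ cells. Since $J<r$, no reserved row runs out.

Suppose $j$ shares remain when this stops. The remaining demand is at most $jS$. Every reserved row still demands at least $j+1$ cells, and the last $\nu$ of them still demand $r$. These facts exclude $j=0$. They also exclude $j=1$, because $\nu r+2(\Delta-\nu)>S$. Hence $j\ge2$.

Let the list now have $h$ rows. All but the first are full, so $(h-1)(r-1)\le\Gamma-2$, and thus $h\le\nu$. Assign to one share the list and the $\Delta-h$ reserved rows of largest demand. Assign all the reserved rows to each of the other $j-1$ shares. Give each share one cell in each of its rows.

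At most $j(\Gamma-1)$ cells remain, and each share can take $\Gamma-1$ more. Those in the list number at most $\Gamma-2$, and go to the first share. Those in the $\Delta-h$ common rows can go to any share. It suffices to show that the number $o$ of cells left in the other $h$ reserved rows is at most $(j-1)(\Gamma-1)$.

This is clear if $h=0$. Otherwise the list retains at least $(h-1)(r-1)$ cells and some common row retains $r-j$. Therefore
$$o\le h(r-1),\qquad o\le j(\Gamma-1)-(h-1)(r-1)-(r-j).$$
Adding gives
$$2o\le j\Gamma-1\le2(j-1)(\Gamma-1)+1,$$
where the last step is $(j-2)(\Gamma-2)\ge0$. Since $o$ is an integer, the claim follows. ∎

### D. The Case $K,L>S$

Here $N^\star=\lceil KL/S\rceil$. If $K\ge S+\Delta$, cut off $S$ rows, serve them with $L$ servers by Lemma 5, and use induction on $K+L$. Argue likewise if $L\ge S+\Gamma$. By symmetry we may now assume
$$\Delta\le\Gamma,\qquad K=S+s,\quad 1\le s\le\Delta-1,\qquad L=S+r,\quad 1\le r\le\Gamma-1 .$$
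In particular $K\ge2\Delta$. Put $t=\lceil rs/S\rceil$ and $M=r+t$, so that $N^\star=K+M$ and $rK\le MS$.

*First step: when two strips suffice.* For $\Delta\le K_1\le K-\Delta$, both $K_1$ and $K-K_1$ are at most $S$. Subsection B then serves the two strips of these heights with
$$K+\lceil rK_1/S\rceil+\lceil r(K-K_1)/S\rceil$$
servers. If $r\Delta\le tS$, the choice $K_1=\Delta$ makes this at most $K+t+r$.

Suppose instead that $r\Delta>tS$ and $\sigma:=S-r(\Delta-1)\ge2$. Then $t=1$ and $\sigma<r$. Put $j=\lceil r/\sigma\rceil\le r-1$ and $K_1=j(\Delta-1)+1$. This choice is in range, since $K_1+\Delta\le r(\Delta-1)+2\le S$. Using $K\le S+\Delta-1$, we get
$$rK_1=jS-j\sigma+r\le jS,$$
$$r(K-K_1)\le(r+1-j)S+(j-1)\sigma-r\le(r+1-j)S.$$
So $K+r+1=K+M$ servers suffice.

We are left with
$$r\Delta>tS,\qquad (r-1)(\Delta-1)\ge\Gamma-1. \tag{6}$$
Since $S\ge2\Delta-1$ and $t\le s<\Delta$, the first inequality gives $r\ge2t$.

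*Second step: a core of $K$ servers.* By Lemma 5, the first $\Delta+1$ columns have a tight factorization with $K$ tiles of size $\Delta\times2$. By Lemma 3(c), label its servers $c_1,\dots,c_K$ so that $c_k$ contains row $k$.

There remain $\Gamma-2+r$ columns. In each row we shall hand exactly $r$ of the remaining cells to $M$ new servers. The other $\Gamma-2$ cells of row $k$ go to $c_k$, which then has $\Gamma$ columns.

If $r=2$, then (6) forces $\Delta=\Gamma$ and $M=3$. Number the remaining columns $1,\dots,\Delta$.

- Two servers are born in column $1$, on the first $\Delta$ rows and on the last $\Delta$ rows.
- The third is born in column $2$, on rows $\Delta,\dots,\Delta+s$.
- Each of the first two takes one more cell in each of its $\Delta-1$ rows not shared with the third, using columns $2,\dots,\Delta$ once each.
- The third takes one more cell in each of its $s-1$ unshared rows, using columns $3,\dots,s+1$ once each.

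Lemma 3(a) completes this case.

*Third step: shares for $r\ge3$.* Now $t\le r-2$. Put $M_1=\lfloor M/2\rfloor$ and $M_2=\lceil M/2\rceil$, both at most $r-1$. List the $rK$ demanded cells row by row. We split them into an upper part for $M_1$ servers and a lower part for $M_2$ servers.

If $M_1S\ge r\Delta$, let the upper part have $\max(r\Delta,\,rK-M_2S)$ cells. Each part contains at least $\Delta$ full rows, and their sizes are at most $M_1S$ and $M_2S$. Apply Lemma 6 to both.

Otherwise $M_1S<r\Delta$. Since $2M_1\ge r$, $S\geq2\Delta-1$ and $S>r$, this forces $2M_1=r$ and $S=2\Delta-1$. Give each of the $r/2$ upper servers two cells in each of the first $\Delta-1$ rows and one cell in row $\Delta$. These shares are admissible and total $M_1S$ cells. Apply Lemma 6 to the rest.

In both cases at most one row is split between the parts. It is used by at most one lower server and at most $r-2$ upper servers. We can therefore sort the $M$ servers into $r-1$ classes, each containing at most one server from each part, so that the two servers in a class do not both use the split row. Within each class the row sets are disjoint.

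*Fourth step: realizing the shares.* Let the classes be born in the next $r-1$ columns, giving the other cells of row $k$ to $c_k$. Each new server has now received one cell in each row of its share, and needs at most $\Gamma-1$ more. Each row owes at most $r\le\Gamma-1$ cells to new servers. Assign the rest of row $k$ to $c_k$, and apply Lemma 3(b) to the last $\Gamma-1$ columns.

Every tile has size at most $\Delta\times\Gamma$, and there are $K+M=N^\star$ servers. ∎

## Appendix C. Proof of the Converse

We return to the original parameters, with $T\le\min(\Delta,\Gamma)$. Fix the supports in (2), enlarged to size exactly $\Delta\times\Gamma$. As in Lemma 1, we may assume that $T$ columns of each $\mathbf E_n$ form an identity matrix. This leaves $T\Delta+T(\Gamma-T)$ parameters per server.

If $NT(\Delta+\Gamma-T)<KL$, the $KL$ entries of $\mathbf{DE}$ are polynomials in fewer than $KL$ variables. They therefore satisfy a nonzero polynomial relation. There are finitely many choices of supports and normalizations, so all products lie in a proper algebraic set. The same conclusion holds if $NT<\min(K,L)$, since then $\mathbf{DE}$ is rank deficient.

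Thus for $N<N^\star$ all products lie in a closed null set. ∎

## Appendix D. A Scheme for Every Demand (Proof of Theorem 2)

The plan is to fix a very sparse $\mathbf E^{(1)}$ and solve $\mathbf D\mathbf E^{(1)}=\mathbf F_1$ for a group $\mathbf F_1$ of columns. We then express the other columns through $\mathbf D$. For degenerate demands the required submatrices of $\mathbf D$ may have too small a rank. We repair them by adding a sparse matrix that annihilates $\mathbf E^{(1)}$.

### A. Parameters and Evenly Loaded Sets

Pad $\mathbf F$ with zeros, use $T\times T$ blocks, and drop the bars. Ranks below are scalar ranks. By symmetry, it suffices to give a scheme whenever
$$N\ge K,\qquad N(\Delta+\Gamma-8)\ge KL .$$
Put
$$a=\lfloor N(\Delta-3)/K\rfloor,\qquad m=\lfloor N(\Gamma-4)/K\rfloor,\qquad b=N-a .$$
All three are positive, and $a+m>L+N/K-2\ge L-1$. After further padding and a permutation of scalar columns, write $\mathbf F=[\mathbf F_1,\mathbf F_2]$ with $a$ and $m$ block columns, where
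$$\operatorname{rank}\mathbf F_1=\min(aT,\operatorname{rank}\mathbf F). \tag{7}$$

For $0\le p\le N$ and $j\in[q]$, define
$$\mathcal B(p,q,j)=\{\lceil Nx_i\rceil:i\in[p]\},\qquad x_i=\frac{i-1+j/q}{p}.$$
This set has $p$ elements. As $j$ runs over $[q]$, the points $x_i$ run over the multiples of $1/(pq)$ in $(0,1]$. So each server lies in $\lfloor pq/N\rfloor$ or $\lceil pq/N\rceil$ of these $q$ sets.

In particular, each server lies in at most $\Delta-3$ of the sets
$$A_k=\mathcal B(a,K,k),\qquad k\in[K].$$

### B. Two Sparse Matrices with Zero Product

For $1\le p\le N$, let $\phi(n)=\lceil np/N\rceil$. Let $\mathbf u_1,\dots,\mathbf u_p$ be the unit row vectors, and put $\mathbf u_0=0$. Define the $N\times p$ matrix $H_p$ by
$$H_p(n,:)=\begin{cases}\mathbf u_{\phi(n)}-\mathbf u_{\phi(n-1)},&\phi(n)>\phi(n-1),\\ \mathbf u_{\phi(n)},&\phi(n)=\phi(n-1).\end{cases}$$
Each row has at most two nonzero entries. Also $H_p(\lceil Nx\rceil,\lceil px\rceil)\ne0$ for all $x\in(0,1]$.

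The bipartite graph of nonzero entries is a forest, and a forest has at most one perfect matching. Hence every square submatrix with nonzero diagonal is invertible. For $p'\le p$, the points defining $\mathcal B(p',q,j)$ give distinct values of $\lceil px_i\rceil$. Therefore
$$\text{the rows of $H_p$ indexed by $\mathcal B(p',q,j)$ are independent whenever } p'\le p. \tag{8}$$

For $p=a$ we have $n-\phi(n)=\lfloor nb/N\rfloor$. So the rows of the second kind are $s_i=\lceil iN/b\rceil$, $i\in[b]$. Put $s_0=0$. Let $Z$ be the $b\times N$ matrix whose row $z_i$ equals $1$ at $s_i$, equals $-1$ on $\{\max(s_{i-1},1),\dots,s_i-1\}$, and is zero elsewhere. Telescoping gives
$$ZH_a=0 .$$
(These are the face and vertex incidence matrices of a planar fan graph.)

The matrix $Z$ has rank $b$. Each column meets at most two rows, which are consecutive. Its graph of nonzero entries is again a forest, and $Z(\lceil bx\rceil,\lceil Nx\rceil)\ne0$ for all $x\in(0,1]$.

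In each case below we choose an $N\times a$ matrix $H$ with every $H(A_k,:)$ invertible, and put $\mathbf E^{(1)}=H\otimes\mathbf I_T$. Let $\mathbf D'$ be the unique matrix with $\mathbf D'\mathbf E^{(1)}=\mathbf F_1$ whose $k$th block row is supported on $A_k$. We then set
$$\mathbf D=\mathbf D'+\tau\,(D_0\otimes\mathbf I_T),\qquad\text{where } D_0H=0 .$$
It remains to find sets $B_1,\dots,B_m$ of servers such that
$$\text{the column space of each $\mathbf D(:,B_j)$ contains that of $\mathbf F$.} \tag{9}$$
Block column $j$ of $\mathbf F_2$ is then served by the servers in $B_j$.

### C. The Case $b\ge K$

Take $H=H_a$, which is allowed by (8), and $B_j=\mathcal B(K,m,j)$. Put $D_0=PZ$, where $P$ is a $K\times b$ matrix of variables supported on the positions $(\lceil Kx\rceil,\lceil bx\rceil)$, $x\in(0,1]$.

Each $\det D_0(:,B_j)$ is a nonzero polynomial in these variables. To see this, let $x_1,\dots,x_K$ be the points defining $B_j$. Set the entries $P(k,\lceil bx_k\rceil)$ to one and all others to zero. Since $b\ge K$, this selects a square submatrix of $Z$ with nonzero diagonal, which is invertible.

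Choose $P$ so that all $m$ determinants are nonzero. For large $\tau$, every $\mathbf D(:,B_j)$ is then invertible, which gives (9).

Each column of $D_0$ has at most three nonzero entries. Indeed, two consecutive intervals $(\frac{i-1}{b},\frac ib]$ meet at most three of the intervals $(\frac{k-1}K,\frac kK]$. So each server has at most $\Delta$ block rows, and at most $2+\lceil Km/N\rceil\le\Gamma$ block columns.

### D. The Case $b<K$

Put
$$c=K-b,\qquad p=N-K=a-c,\qquad \rho=\min(cT,\operatorname{rank}\mathbf F_1).$$
Permute the scalar rows of $\mathbf F$ and the scalar columns of $\mathbf F_1$ so that the leading $\rho\times\rho$ minor of $\mathbf F_1$ is nonzero. Take
$$H=H_a+\eta\,[\,0_{N\times c},\,H_p\,],\qquad B_j=[N]\setminus\mathcal B(p,m,j),$$
where the perturbation is absent if $p=0$. For sufficiently small $\eta\ne0$, the following three statements hold.

1. Every $H(A_k,:)$ is invertible. This follows from (8) by continuity.
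2. For each $j$, the first $\rho$ scalar rows of $\mathbf F_1$, together with the rows of $\mathbf E^{(1)}$ belonging to servers outside $B_j$, are independent. Indeed, their minor on the first $\rho$ and last $pT$ scalar columns is a polynomial in $\eta$. Its coefficient of $\eta^{pT}$ is nonzero, by (8) and the choice of the leading minor.
3. Let $w_i$ be the row vector supported on $A_{c+i}$ with $w_iH=z_iH$. Then the $b$ vectors $z_i-w_i$ are independent, because $w_i\to0$ as $\eta\to0$.

Let $D_0$ consist of $c$ zero rows followed by the rows $z_i-w_i$. Then $D_0H=0$.

We claim that the first $\rho$ scalar rows of $\mathbf D'$ and the last $bT$ scalar rows of $D_0\otimes\mathbf I_T$ remain independent when restricted to $B_j$. Suppose a combination $\xi$ of these rows vanishes on $B_j$. Then $\xi\mathbf E^{(1)}$ is a combination of the first $\rho$ rows of $\mathbf F_1$. It is also the combination, with coefficients $\xi$, of the rows of $\mathbf E^{(1)}$ outside $B_j$. By statement 2, both $\xi$ and the coefficients on the rows of $\mathbf D'$ vanish. By statement 3, so do the remaining coefficients.

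For large $\tau$ we therefore have $\operatorname{rank}\mathbf D(:,B_j)\ge\rho+bT$ for every $j$. There are two possibilities.

- If $\rho=cT$, this rank is $KT$, and (9) holds.
- Otherwise $\rho=\operatorname{rank}\mathbf F_1<aT$, so $\mathbf F_1$ and $\mathbf F$ have the same column space by (7). The left kernel of $\mathbf E^{(1)}$ has dimension $bT$, so $\mathbf D\mathbf E^{(1)}=\mathbf F_1$ gives $\operatorname{rank}\mathbf D\le\rho+bT$. Hence $\mathbf D(:,B_j)$ has the same column space as $\mathbf D$. That space contains the columns of $\mathbf F_1$, and (9) holds again.

Each server has at most $(\Delta-3)+2$ block rows. It has at most four block columns in $\mathbf F_1$, and it lies in at most
$$m-\lfloor pm/N\rfloor=\lceil Km/N\rceil\le\Gamma-4$$
of the sets $B_j$. Undoing the permutations and deleting the padding completes the proof. ∎

## References

[1] A. Khalesi and P. Elia, "Tessellated distributed computing," arXiv:2404.14203, 2024; *IEEE Transactions on Information Theory*, 2025.

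[2] K. K. K. Namboodiri, E. Peter, D. Malak, and P. Elia, "Fundamental limits of multi-user distributed computing of linearly separable functions," arXiv:2601.10603, 2026.

[3] K. K. K. Namboodiri, E. Peter, D. Malak, and P. Elia, "Fundamental limits of distributed computing for linearly separable functions," arXiv:2509.23447, 2025.

[4] A. Khalesi and P. Elia, "Multi-user linearly-separable distributed computing," *IEEE Transactions on Information Theory*, vol. 69, no. 10, pp. 6314–6339, 2023.

[5] Q.-T. Le, E. Riccietti, and R. Gribonval, "Spurious valleys, NP-hardness, and tractability of sparse matrix factorization with fixed support," *SIAM Journal on Matrix Analysis and Applications*, vol. 44, no. 2, pp. 503–529, 2023.

[6] E. Richard, G. Obozinski, and J.-P. Vert, "Tight convex relaxations for sparse matrix factorization," in *Advances in Neural Information Processing Systems*, 2014.

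[7] G. Pólya, "Aufgabe 424," *Archiv der Mathematik und Physik*, vol. 20, p. 271, 1913.

[8] W. G. Madow, "On the theory of systematic sampling, II," *Annals of Mathematical Statistics*, vol. 20, pp. 333–354, 1949.

[9] R. McNaughton, "Scheduling with deadlines and loss functions," *Management Science*, vol. 6, pp. 1–12, 1959.
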